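\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\E}{\varepsilon_{\Omega+1}}

\title{A short proof of the order-theoretic characterization of the Howard-Bachmann ordinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van der Meeren, Rathjen and Weiermann showed that the Howard-Bachmann ordinal is the maximal order type of a natural well-partial-ordering of generalized trees. We give a short proof of their theorem. The upper bound comes from one lemma about covering sets of trees by weighted patterns, and the lower bound from a monotone evaluation of trees as ordinals. The only result we assume about well-partial-orderings is the recursion formula of de Jongh and Parikh.
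\end{abstract}

\section{Introduction}

The Howard-Bachmann ordinal $\eta_0=\vartheta(\E)$ measures the strength of several basic impredicative theories, among them $ID_1$ and parameter-free $\Pi^1_1$-comprehension. Its usual definition collapses uncountable ordinals, and one would like to recognize it in a combinatorial structure.

Schmidt \cite{Schmidt} related closure ordinals of monotonic functions to maximal order types of trees. Weiermann \cite{Weiermann} obtained $\eta_0$ as a closure ordinal. Van der Meeren, Rathjen and Weiermann \cite{VRW} then found a corresponding well-partial-ordering $\T(\B(\cdot))$, which is a subordering of Friedman's trees with gap condition \cite{Simpson}. Their main theorem states that
\[
\T(\B(\cdot))\text{ is a well-partial-ordering and }o(\T(\B(\cdot)))=\eta_0 .
\]
The purpose of this article is to prove this theorem in a simpler way.

\medskip

The upper bound in \cite{VRW} passes through a hierarchy of auxiliary orderings $\T(W)$. It rests on three successively more general theorems about them, a lifting lemma for quasi-embeddings, and the formulas for the maximal order types of sums, products, sequences and binary trees. We need none of these. We stay inside one ordering and cover its subsets by \emph{patterns}, which carry explicit ordinal weights. A weight may be too large by finitely many exponentiations, since this makes no difference at $\E$. Using this freedom, we give the pattern for iteration a weight with an absorbing left factor. The usual analysis of Higman's ordering then shrinks to a single induction step.

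The lower bound in \cite{VRW} is a quasi-embedding of ordinal terms into trees, verified by following the possible images of a root. Related quasi-embeddings appear in \cite{FreundCourse,FRW}. We go in the opposite direction and evaluate trees as ordinals. It then suffices to check the five rules that generate the ordering.

\medskip

Several ideas are taken from earlier work. The method of left sets goes back to \cite{dJP,Schmidt}. From \cite{VRW} we keep the double induction in which left sets of subtrees become countable parameters, and the decomposition of a binary tree along a branch (Case 4 of Lemma \ref{split}). Assigning decreasing ordinals to descriptions of left sets is the idea behind reifications; see \cite{SS,RW,Hasegawa} and, for binary trees, \cite{FreundCommit}. Our patterns are relatives of the regular expressions used by Murthy and Russell for words \cite{MR} and by Finkel and Goubault-Larrecq for trees \cite{FG}. Evaluating trees by monotonic functions is the point of view of \cite{Schmidt,Weiermann}. We do not treat the finer bounds for the orderings $\T(W)$ or the proof-theoretic applications in \cite{VRW}.

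\medskip

Section \ref{sec:prelim} fixes the definitions. Section \ref{sec:patterns} introduces patterns and proves the covering lemma. Section \ref{sec:main} derives the upper bound and then the lower bound.

\section{Preliminaries}\label{sec:prelim}

\subsection{Well-partial-orderings}

A partial ordering $X$ is a \textbf{well-partial-ordering} (wpo) if every infinite sequence $x_0,x_1,\dots$ in $X$ has $x_i\le x_j$ for some $i<j$. Its \textbf{maximal order type} $o(X)$ is the supremum of the order types of the well-orderings that extend it. For a subset $A$ and an element $x$ of a partial ordering, the \textbf{left set} is
\[
L_A(x)=\{y\in A: x\not\le y\}.
\]

\begin{theorem}[de Jongh and Parikh \cite{dJP}]\label{djp}
A partial ordering $X$ is a wpo if and only if $L_X(x)$ is a wpo for all $x\in X$. In that case $o(X)=\sup\{o(L_X(x))+1:x\in X\}$.
\end{theorem}

By induction on $o(X)$, it follows that $o(X)$ is countable when $X$ is. From now on, an upper bound for $o(A)$ includes the assertion that $A$ is a wpo.

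\subsection{Generalized trees}

We write $\T$ for $\T(\B(\cdot))$.

\begin{definition}
The set of \textbf{trees} and its subset $\T$ are generated together. We have $\circ\in\T$, and $\circ[x]\in\T$ for every tree $x$. If $x$ and $y$ are trees, then the \textbf{pair} $(x,y)$ is a tree, which does not belong to $\T$.

The only \textbf{leaf} of $t\in\T$ is $t$ itself. The leaves of $(x,y)$ are those of $x$ and those of $y$. For $A\subseteq\T$, let $\B(A)$ be the set of trees whose leaves all lie in $A$.

Let $\le$ be the least reflexive and transitive relation on trees such that
\begin{enumerate}
\item[(O1)] $\circ\le t$ for all $t\in\T$;
\item[(O2)] $x\le(x,y)$ and $y\le(x,y)$;
\item[(O3)] $(x,y)\le(x',y')$ if $x\le x'$ and $y\le y'$;
\item[(O4)] $\circ[x]\le\circ[y]$ if $x\le y$;
\item[(O5)] $s\le\circ[x]$ if $s$ is a leaf of $x$.
\end{enumerate}
\end{definition}

This is the definition of \cite{VRW} with its two layers written together. Rules (O2) and (O3) generate the embeddability of structured binary trees with leaf labels in $\T$, and the other three rules are the clauses for the ordering of $\T$.

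The \textbf{size} of a tree is the number of constructors in it. The rules show that if $x\le y$, then $x=y$ or $x$ has smaller size than $y$. In particular, $\le$ is a partial ordering.

\subsection{The collapsing function}

Let $\Omega$ be the first uncountable ordinal, so that $\E$ is the next epsilon number after $\Omega$. The natural sum is denoted by $\oplus$, while $+$ and $\cdot$ are the ordinary operations.

\begin{definition}
If $\alpha$ is an epsilon number, put $\alpha^*=\alpha$ for $\alpha<\Omega$ and $\alpha^*=0$ for $\alpha\ge\Omega$. For any other $\alpha$, with Cantor normal form $\omega^{\alpha_1}+\dots+\omega^{\alpha_n}$, put $\alpha^*=\max\{0,\alpha_1^*,\dots,\alpha_n^*\}$.
\end{definition}

For countable $\alpha$, the ordinal $\alpha^*$ is the largest epsilon number $\le\alpha$, or $0$ if there is none. From Cantor normal forms one reads off
\begin{equation}\label{star}
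(\omega^\alpha)^*=(\Omega+\alpha)^*=\alpha^*,\qquad
(\alpha\oplus\beta)^*=\bigl(\omega^\alpha\cdot(\beta+1)\bigr)^*=\max\{\alpha^*,\beta^*\}.
\end{equation}
For the last equality, note that $\omega^\alpha\cdot(\beta+1)$ has the exponents $\alpha$ and $\alpha+\beta_i$, where the $\beta_i$ are the exponents of $\beta$, and that $\beta_i^*\le(\alpha+\beta_i)^*\le\max\{\alpha^*,\beta_i^*\}$.

\begin{definition}[cf.\ \cite{RW}]\label{deftheta}
For $\alpha\le\E$, let $\vartheta(\alpha)$ be the least epsilon number $\zeta>\alpha^*$ such that
\begin{equation}\label{theta}
\beta<\alpha\ \text{ and }\ \beta^*<\zeta\quad\Longrightarrow\quad\vartheta(\beta)<\zeta .
\end{equation}
The \textbf{Howard-Bachmann ordinal} is $\eta_0=\vartheta(\E)$.
\end{definition}

For countable $\zeta$, only countably many $\beta<\E$ satisfy $\beta^*<\zeta$. Closing off in $\omega$ steps therefore shows that $\vartheta(\alpha)$ exists and is countable. By \eqref{theta}, the function $\vartheta$ is strictly increasing on countable arguments. Hence
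\begin{equation}\label{eps}
\alpha\ge\Omega\ \text{ and }\ \gamma<\vartheta(\alpha)\quad\Longrightarrow\quad
\varepsilon_\gamma\le\vartheta(\gamma)<\vartheta(\alpha).
\end{equation}

\begin{remark}
The definition of $\eta_0$ in \cite{VRW} looks slightly different, so we check that it gives the same ordinal. It uses the function $\theta$ obtained from Definition \ref{deftheta} by allowing any power of $\omega$ as $\zeta$, and by replacing $\alpha^*$ with the largest coefficient $k(\alpha)$ in the hereditary base-$\Omega$ normal form of $\alpha$. The ordinal is then $\sup_n\theta(\Omega_n)$, where $\Omega_0=1$ and $\Omega_{n+1}=\Omega^{\Omega_n}$.

For countable $\gamma$, induction gives $\omega^\gamma\le\theta(\gamma)\le\omega^{\gamma+1}$. So for an uncountable argument, the conditions with countable $\beta$ say exactly that $\zeta$ is an epsilon number. For such $\zeta$, the inequalities $k(\beta)<\zeta$ and $\beta^*<\zeta$ are equivalent, because $k(\beta)^*=\beta^*$. By induction, $\theta(\Omega+\alpha)=\vartheta(\alpha)$ for $\alpha<\E$. Thus $\theta(\Omega_n)=\vartheta(\Omega_n)$ for $n\ge2$.

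Finally, the $\Omega_n$ are cofinal in $\E$ and $\Omega_n^*=0$. So the $\vartheta(\Omega_n)$ increase and lie below $\vartheta(\E)$, and their supremum satisfies \eqref{theta} for $\alpha=\E$. It therefore equals $\vartheta(\E)$.
\end{remark}

\section{Patterns for sets of trees}\label{sec:patterns}

A pattern $P$ is a finite expression that denotes a set of trees and has an ordinal \textbf{weight} $|P|$. We write $x\in P$ when $x$ lies in the denoted set. A finite set $\PP$ of patterns \textbf{covers} $x$ if $x\in P$ for some $P\in\PP$. Its \textbf{norm} is
\[
\|\PP\|=\bigoplus_{P\in\PP}\omega^{|P|}.
\]
Replacing a member of $\PP$ by finitely many lighter patterns decreases the norm.

\begin{definition}
Patterns are generated as follows.
\begin{enumerate}
\item \textbf{Atoms.} Every wpo $A\subseteq\T$ is a pattern, called a \textbf{constant}. It denotes $A$ and has weight $o(A)$. The symbol $\X$ is a pattern that denotes $\T$ and has weight $\Omega$.
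\item \textbf{Pairs.} If $Q$ and $R$ are patterns, so is $(Q,R)$. It denotes $\{(q,r):q\in Q,\ r\in R\}$ and has weight $|Q|\oplus|R|$.
\item \textbf{Combs.} If $Z$ is a pattern and $\U,\V$ are finite sets of patterns, then $\langle\U,Z,\V\rangle$ is a pattern. It denotes the set of trees obtained from an element of $Z$ by finitely many (possibly zero) steps
\[
y\mapsto(u,y)\ \text{ with $u$ covered by $\U$},\qquad
y\mapsto(y,u)\ \text{ with $u$ covered by $\V$}.
\]
Its weight is $\mu(\U,\V)\cdot(|Z|+1)$, where $\mu(\U,\V)=\omega^{\omega^{(\|\U\|\oplus\|\V\|)+1}}$.
\item \textbf{Binary trees.} If $Z$ is an atom, then $\B(Z)$ is a pattern. It denotes the set of trees whose leaves all lie in $Z$ and has weight $\varepsilon_{|Z|+1}$.
\end{enumerate}
A pattern, or a set of patterns, is \textbf{$\zeta$-small} if $o(A)<\zeta$ for every constant $A$ that occurs in it.
\end{definition}

\begin{lemma}\label{small}
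Let $\zeta=\vartheta(\alpha)$ with $\alpha\ge\Omega$. A finite set $\PP$ of patterns is $\zeta$-small if and only if $\|\PP\|^*<\zeta$.
\end{lemma}

\begin{proof}
By \eqref{star}, pairs, combs and norms take the maximum of the $*$-values of their parts. So it suffices to consider $Z$ and $\B(Z)$ for an atom $Z$. For $Z=\X$, both weights have $*$-value $0$. For a constant $A$, the $*$-values are $o(A)^*$ and $\varepsilon_{o(A)+1}$. Each of them is below $\zeta$ exactly when $o(A)$ is, because $\zeta$ is an epsilon number and \eqref{eps} holds.
\end{proof}

The next lemma says that forbidding one element of a pattern breaks it into lighter patterns.

\begin{lemma}[Covering Lemma]\label{split}
Let $S\subseteq\T$ and $\zeta<\Omega$. Let $P$ be a $\zeta$-small pattern and $x\in P$, and assume that $o(L_S(s))<\zeta$ for every leaf $s$ of $x$. Then there is a finite $\zeta$-small set $P/x$ of patterns, all lighter than $P$, that covers every $y\in P\cap\B(S)$ with $x\not\le y$.
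\end{lemma}

\begin{proof}
We use induction on the construction of $P$, with a side induction on the size of $x$. The assumption on $x$ passes from a pair to its components, and so does membership in $\B(S)$. Throughout, $y$ is a tree in $P\cap\B(S)$ with $x\not\le y$. New constants arise only in Case 1, so smallness needs to be checked only there.

\medskip
\noindent\textit{Case 1: $P$ is an atom.}
Then $x,y\in\T$. For a constant $A$, take $A/x=\{L_A(x)\}$; here $o(L_A(x))<o(A)<\zeta$ by Theorem \ref{djp}. For $\X$, take $\X/x=\{L_S(x)\}$; here $o(L_S(x))<\zeta<\Omega$ by assumption.

\medskip
\noindent\textit{Case 2: $P=(Q,R)$.}
Write $x=(q,r)$ and $y=(q',r')$. By (O3), we have $q\not\le q'$ or $r\not\le r'$. So we can take the patterns $(Q',R)$ with $Q'\in Q/q$ and $(Q,R')$ with $R'\in R/r$. They are lighter than $P$.

\medskip
\noindent\textit{Case 3: $P=\langle\U,Z,\V\rangle$.}
Fix a sequence of steps that produces $y$ from some $z\in Z$.

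If $x\in Z$, take the patterns $\langle\U,Z',\V\rangle$ with $Z'\in Z/x$. They are lighter than $P$. They cover $y$, since $z\le y$ gives $x\not\le z$.

Otherwise we may assume, by symmetry, that $x=(u,x')$ with $u\in U\in\U$ and $x'\in P$. The induction hypotheses provide $U/u$ and $P/x'$. Put $\U'=(\U\setminus\{U\})\cup U/u$, and let $P/x$ consist of the patterns
\[
\langle\U',Z',\V\rangle,\qquad\text{where $Z'=Z$, or $Z'=(U,P')$ with $P'\in P/x'$}.
\]

If every tree attached on the left in the construction of $y$ is covered by $\U'$, then $y\in\langle\U',Z,\V\rangle$. If not, consider the last step $y'\mapsto(u',y')$ in which $u'$ is not covered by $\U'$. Then $u'\in U$ and $u\le u'$. Since $(u',y')\le y$ and $x\not\le y$, it follows that $x'\not\le y'$. Hence $y'\in P'$ for some $P'\in P/x'$, and the remaining steps show that $y\in\langle\U',(U,P'),\V\rangle$.

To compare the weights, put $\mu=\mu(\U,\V)$ and $\mu'=\mu(\U',\V)$. As $\|\U'\|<\|\U\|$, we have $\mu'\cdot\mu=\mu$, and so $\mu'\cdot|P|=|P|$. Moreover, $|P|$ is a multiple of $\mu$, which is an infinite power of $\omega$. Therefore $\gamma\oplus\delta<|P|$ whenever $\gamma<|P|$ and $\delta<\mu$. Since $|Z|,|P'|<|P|$ and $|U|<\mu$, we get $|Z'|+1<|P|$ for every $Z'$ above. Thus
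\[
|\langle\U',Z',\V\rangle|=\mu'\cdot(|Z'|+1)<\mu'\cdot|P|=|P|.
\]

\noindent\textit{Case 4: $P=\B(Z)$.}
If $x\in\T$, then $x\in Z$, and Case 1 gives $Z/x=\{Z'\}$ with a lighter atom $Z'$. Each leaf $s$ of $y$ satisfies $s\le y$, hence $x\not\le s$, hence $s\in Z'$. So we take $P/x=\{\B(Z')\}$.

If $x=(x_1,x_2)$, let $P/x$ consist of the single comb $C=\langle P/x_1,Z,P/x_2\rangle$. It is lighter than $P$, because $|P|$ is an epsilon number above $|Z|$ and above the weights of all patterns in $P/x_1$ and $P/x_2$. We show $y\in C$ by induction on $y$. If $y\in\T$, then $y\in Z$. If $y=(y_1,y_2)$, then $x\not\le y_1$ and $x\not\le y_2$, so $y_1,y_2\in C$. By (O3), some $i$ satisfies $x_i\not\le y_i$. Then $P/x_i$ covers $y_i$, and $y$ arises from the other component by one step of $C$.
\end{proof}

\section{The Howard-Bachmann ordinal as a maximal order type}\label{sec:main}

We begin with the upper bound, in a form suited to induction.

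\begin{theorem}\label{upper}
Let $S$ be a downward closed subset of $\T$. Let $\PP$ be a finite set of patterns with $\|\PP\|\le\E$ that covers every $x$ with $\circ[x]\in S$. Then $S$ is a wpo and $o(S)\le\vartheta(\Omega+\|\PP\|)$.
\end{theorem}

\begin{proof}
We use induction on $\|\PP\|$. Put $\zeta=\vartheta(\Omega+\|\PP\|)$. Then $\|\PP\|^*<\zeta$, so $\PP$ is $\zeta$-small by Lemma \ref{small}. By Theorem \ref{djp}, it suffices to prove $o(L_S(t))<\zeta$ for all $t\in S$. We do this by a side induction on the size of $t$.

The set $L_S(\circ)$ is empty. Let $t=\circ[x]$, and choose $P\in\PP$ with $x\in P$. By (O5), every leaf $s$ of $x$ lies in $S$, and the side induction hypothesis gives $o(L_S(s))<\zeta$. So the Covering Lemma applies. Put
\[
\PP'=(\PP\setminus\{P\})\cup P/x .
\]
If $\circ[y]\in L_S(t)$, then $y\in\B(S)$ by (O5) and $x\not\le y$ by (O4), so $\PP'$ covers $y$. The set $L_S(t)$ is downward closed, and $\|\PP'\|<\|\PP\|$. Also $\|\PP'\|^*<\zeta$, by Lemma \ref{small}. The main induction hypothesis and \eqref{theta} now give
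\[
o(L_S(t))\le\vartheta(\Omega+\|\PP'\|)<\zeta .\qedhere
\]
\end{proof}

\begin{corollary}\label{cor}
$\T$ is a wpo and $o(\T)\le\eta_0$.
\end{corollary}

\begin{proof}
Take $S=\T$ and $\PP=\{\B(\X)\}$. Then $\Omega+\|\PP\|=\Omega+\omega^{\E}=\E$.
\end{proof}

For the lower bound, we evaluate trees as ordinals below $\E$.

\begin{definition}
Define $c:\E\to\Omega$ by $c(\gamma)=\omega^\gamma$ for $\gamma<\Omega$ and $c(\Omega+\alpha)=\vartheta(\alpha)$. The \textbf{value} of a tree is given by
\[
v(\circ)=0,\qquad v(\circ[x])=c(v(x)),\qquad v((x,y))=e(x)\oplus v(y),
\]
where $e(x)=v(x)$ if $x\in\T$, and $e(x)=\omega^{\Omega+v(x)}$ if $x$ is a pair.
\end{definition}

\begin{lemma}\label{mono}
If $x\le y$, then $v(x)\le v(y)$.
\end{lemma}

\begin{proof}
Write $\alpha\sqsubseteq\beta$ if $\alpha\le\beta$ and $\alpha^*\le\beta^*$. On countable ordinals this is the usual ordering. By \eqref{star}, the operations $\oplus$ and $\alpha\mapsto\omega^{\Omega+\alpha}$ are monotone for $\sqsubseteq$, and their values are $\sqsubseteq$-above their arguments. In particular, $v(x)\sqsubseteq e(x)$.

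The function $c$ is monotone for $\sqsubseteq$ as well. Indeed, let $\alpha\sqsubseteq\beta$. The claim is clear if $\beta<\Omega$. Otherwise $c(\beta)$ is an epsilon number above $\beta^*$, and so above $\alpha^*$. For countable $\alpha$ this gives $\omega^\alpha<c(\beta)$. For uncountable $\alpha$ we get $c(\alpha)\le c(\beta)$ from \eqref{theta}.

Now consider the following relation between trees $x$ and $y$:
\[
v(x)\sqsubseteq v(y),\text{ and if $x$ is a pair then so is $y$.}
\]
It is reflexive and transitive, and it implies $e(x)\sqsubseteq e(y)$. It satisfies (O1) because $v(\circ)=0$, and it satisfies (O2), (O3) and (O4) by the properties just listed. For (O5), let $s$ be a leaf of $x$. Then $v(s)\sqsubseteq v(x)$ by (O2). Since $v(s)$ is countable,
\[
v(s)\le\omega^{v(s)}=c(v(s))\le c(v(x))=v(\circ[x]).
\]
So the relation satisfies all five rules, and hence contains $\le$.
\end{proof}

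We also need a standard property of $\vartheta$.

\begin{lemma}\label{onto}
Every epsilon number $\zeta<\eta_0$ equals $\vartheta(\alpha)$ for some $\alpha<\E$.
\end{lemma}

\begin{proof}
The condition $\alpha^*<\zeta\le\vartheta(\alpha)$ holds for $\alpha=\E$. Take the least $\alpha$ that satisfies it. By minimality \eqref{theta} holds, so $\vartheta(\alpha)=\zeta$. As $\zeta<\eta_0$, we have $\alpha<\E$.
\end{proof}

\begin{theorem}\label{lower}
$o(\T)\ge\eta_0$.
\end{theorem}

\begin{proof}
We first show that every $\gamma<\E$ with $\gamma^*<\eta_0$ is the value of a tree, by induction on $(\gamma^*,\gamma)$ in the lexicographic ordering. We have $0=v(\circ)$. For $\gamma>0$, split off the first term of the Cantor normal form to write $\gamma=\omega^\delta\oplus\beta$. Then $\beta<\gamma$ and $\beta^*,\delta^*\le\gamma^*$, so $\beta=v(y)$ for some $y$. It remains to find $x$ with $e(x)=\omega^\delta$, for then $\gamma=v((x,y))$.
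\begin{enumerate}
\item[a)] \textit{$\delta$ is countable and not an epsilon number.} Then $\delta<\gamma$, so $\delta=v(z)$ for some $z$. Take $x=\circ[z]$.
\item[b)] \textit{$\delta$ is a countable epsilon number.} Then $\delta\le\gamma^*<\eta_0$, so $\delta=\vartheta(\alpha)$ for some $\alpha<\E$ by Lemma \ref{onto}. Since $(\Omega+\alpha)^*=\alpha^*<\delta\le\gamma^*$, we have $\Omega+\alpha=v(z)$ for some $z$. Take $x=\circ[z]$.
\item[c)] \textit{$\delta=\Omega+\alpha$.} There is no epsilon number strictly between $\Omega$ and $\E$, so $\alpha<\omega^{\Omega+\alpha}\le\gamma$. Also $\alpha^*=\delta^*\le\gamma^*$. Hence $\alpha=v(z)$ for some $z$. Take $x=(\circ,z)$, which is a pair of value $\alpha$.
\end{enumerate}

In particular, every $\xi<\eta_0$ is the value of a tree $x_\xi$, and then $v(\circ[x_\xi])=\omega^\xi$. Order $\T$ first by value, then by size, and then by a fixed enumeration. This is a well-ordering, and it extends $\le$ by Lemma \ref{mono}. The trees $\circ[x_\xi]$ form an increasing sequence of length $\eta_0$ in it.
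\end{proof}

Corollary \ref{cor} and Theorem \ref{lower} together give the characterization.

\begin{theorem}[Van der Meeren, Rathjen and Weiermann \cite{VRW}]
$\T(\B(\cdot))$ is a well-partial-ordering, and its maximal order type is the Howard-Bachmann ordinal $\vartheta(\E)$.\qed
\end{theorem}

\end{document}
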